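\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
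\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Edge Universality\\ for Correlated Gaussian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adhikari and Che showed that if the correlations of a Gaussian matrix decay with exponent $d>2$, then the gaps between its extreme eigenvalues match those of the GOE, with a polynomial rate. We give a short proof from classical tools. The correlated part of the matrix is studied only at a fixed distance from its spectrum, so it needs no local law and no stability analysis at the edge. The GOE part then produces the edge statistics. We prove this by a maximum principle, which replaces the theorem of Landon and Yau.
\end{abstract}

\begingroup
\hypersetup{linkcolor=black}
\tableofcontents
\endgroup

\section{Introduction}

Universality is the principle that the symmetry class of a large random matrix determines its local spectral statistics. At the edge of the spectrum it predicts that, after one rescaling, the gaps between the extreme eigenvalues of a real symmetric matrix are distributed as for the Gaussian orthogonal ensemble (GOE).

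For Wigner matrices this goes back to Soshnikov \cite{So}. Lee and Schnelli \cite{LS} treated deformed Wigner matrices by comparing Green's functions. For correlated entries, bulk universality was obtained in \cite{Che,AEK2,EKS}, and Adhikari and Che \cite{AC} proved edge universality for Gaussian matrices with decay exponent $d>2$. Their proof combines a local law, a Jaffard-type theorem on inverse matrices, the shape and stability theory of quadratic vector equations \cite{AEK1}, and the theorem of Landon and Yau \cite{LY} on Dyson Brownian motion. Alt, Erd\H{o}s, Kr\"uger and Schr\"oder \cite{AEKS} went beyond Gaussian entries and extreme edges. They too prove a local law and apply \cite{LY}, and they assume that the solution of the self-consistent equation is bounded. See \cite{EHR} for a later proof of the local law, \cite{Bo} for another proof of edge relaxation for Wigner matrices, and \cite{HZ,BH} for approaches that characterize the limiting process.

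Here we prove the theorem of \cite{AC}, with its rate and its $N$-independent scaling constant, without using any of these results. The model has the form $H=Y+\sqrt\tau X$, where $X$ is a GOE matrix and $\tau$ is a constant. The proofs in \cite{AC,AEKS} work with a vanishingly small GOE component, and pay for this with a local law for the rest of the matrix. We use the whole component. There are three steps.
\begin{enumerate}
\item The Stieltjes transform $m_Y$ of $Y$ converges at a polynomial rate far from the spectrum. This is a contraction argument.
\item For a small constant $\delta$ we have $\tau m_Y'>1$ at distance $\delta$ to the left of the spectrum. Otherwise the moments of the resolvent would obey a Catalan recursion, and would grow too slowly to allow an eigenvalue at distance $\delta$.
\item For any bounded deterministic $Y$ with the property in step 2, the matrix $Y+\sqrt\tau X$ has GOE edge statistics. We drive two Dyson Brownian motions with the same noise and show that their largest discrepancy near the edge decays.
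\end{enumerate}
We quote only classical facts: Gaussian concentration, Slepian's inequality, Wiener's lemma, Dyson's equation, and the basic properties of free convolution with a semicircle.

Section 2 states the theorem and derives the self-consistent equation. Section 3 contains steps 1 and 2. Section 4 contains step 3 and concludes.

\textbf{Sources of the ideas}: The limiting equation and its discretization are those of \cite{Che,AC}, and \cite{AC} also uses concentration of the extreme eigenvalue. Bounding a solution through its $L^2$ norm and its regularity is an idea from \cite{AEK1}. Resolvent moments of order $\log N$ are used to locate spectra in \cite{BBH}. The condition in step 2 is a one-sided form of the assumption in \cite{LS}. Lemma \ref{lem:rigid} is essentially known \cite{HL,AH}, and is proved for completeness. Its proof follows the method of characteristics of \cite{HL} and the inversion formula of \cite{Pl}, together with a Gaussian comparison of the kind used in \cite{DS,Pe}. The coupling is from \cite{BEYY,LY}. Our maximum principle adapts the one of \cite{BY} for eigenvector moments, and a related comparison argument at the edge appears in \cite[Section 6]{HZ}.

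\section{The Self-Consistent Equation}

\subsection{The Model and the Main Theorem}

Let $H$ be a real symmetric $N\times N$ matrix with centered, jointly Gaussian entries, and put $\xi_{ijkl}=N\bE[H_{ij}H_{kl}]$. A GOE matrix has $\xi_{ijkl}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$; another normalization would only rescale $\tau$ and $\gamma$ below. Let $\bT=\bR/\bZ$, and let $|\cdot|_N$ be the distance to $N\bZ$. Fix $d>2$ and set
\[
\rho(p,q)=(1+|p|+|q|)^{-d},\qquad \rho_{ijkl}=\rho(|i-k|_N,|j-l|_N).
\]
We assume the following, uniformly in $N$ and in the indices.
\begin{itemize}
\item[(A)] $\xi_{ijkl}=O(\rho_{ijkl}+\rho_{ijlk})$.
\item[(B)] There is a function $\phi:\bT^2\times\bZ^2\to\bR$, Lipschitz in the first two variables uniformly in the last two, such that
$\xi_{ijkl}=\phi(i/N,j/N,k-i,l-j)+O(N^{-1}+\rho_{ijlk})$.
\item[(C)] $H=Y+\sqrt\tau X$, where $\tau>0$ is a constant and $X$ is a GOE matrix independent of $Y$.
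\end{itemize}
The differences in (B) may be read as integers or as residues in $(-N/2,N/2]$. The proof covers both cases, provided the same convention is kept throughout.

A constant is \emph{universal} if it depends only on $d,\tau,\phi$ and the constants in (A) and (B). The letters $c,C$ denote such constants, and $a\lesssim b$ means $a\le Cb$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. We write $\tr B=N^{-1}\Tr B$, $\norm B$ for the operator norm, and $\norm B_2=N^{-1/2}\norm B_{\HS}$. Stieltjes transforms are denoted by $m_\nu(z)=\int(x-z)^{-1}\nu(\dd x)$ and $m_V(z)=\tr{(V-z)^{-1}}$.

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$, and $\hat\lambda_1\le\dots\le\hat\lambda_N$ those of a GOE matrix.

\begin{theorem}\label{thm:main}
Assume \textup{(A)--(C)}. There are universal constants $\gamma,c>0$ with the following property. For every $k\ge2$, every $f\in C^1(\bR^{k-1})$ whose gradient grows at most polynomially, and all large $N$,
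\[
\Big|\bE f\Big(\big(\gamma N^{2/3}(\lambda_i-\lambda_1)\big)_{i=2}^k\Big)-\bE f\Big(\big(N^{2/3}(\hat\lambda_i-\hat\lambda_1)\big)_{i=2}^k\Big)\Big|\le N^{-c}.
\]
\end{theorem}

\begin{remark}
This is Theorem 2.1 of \cite{AC}, which is proved there for bounded $f$ with bounded gradient. One point of reading should be recorded. In \cite{AC}, condition (B) is printed with error $O(N^{-1})$ and for the range $i\le k$, $j\le l$. Offsets $(k-i,l-j)$ of mixed sign must be included as well: they enter the limiting equation that determines $\gamma$, and the proof in \cite{AC} uses them. We therefore read the condition as in the underlying model of \cite{Che}, where the range is $i\le j$, $k\le l$ and $\phi(s,t,p,q)=\phi(t,s,q,p)$. Our (B) is weaker than that. Its extra term $\rho_{ijlk}$ absorbs the pairs of entries on opposite sides of the diagonal.
\end{remark}

Dividing characteristic functions shows that $Y$ is centered Gaussian. It satisfies (A) and (B), with profile $\phi-\tau\mathbf 1_{p=q=0}$. \emph{From now on $\xi$ and $\phi$ refer to $Y$.} The profile has two further properties:
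\begin{equation}\label{eq:phi}
|\phi(s,t,p,q)|\lesssim\rho(p,q),\qquad |\phi(s+hp,t+hq,p,q)-\phi(s,t,p,q)|\lesssim|h|.
\end{equation}
Indeed, fix $p,q$ and $s\neq t$ in $(0,1)$, and take $i=\lfloor sN\rfloor$, $j=\lfloor tN\rfloor$, $k=i+p$, $l=j+q$. As $N\to\infty$ we have $\rho_{ijlk}=o(N^{-1})$, so (A) and (B) give the first bound. The identity $\xi_{ijkl}=\xi_{klij}$ gives, for large $N$,
\[
|\phi(s,t,p,q)-\phi(s+p/N,t+q/N,-p,-q)|\lesssim N^{-1}.
\]
Hence $\phi$ is even in $(p,q)$, and $|p\,\partial_s\phi+q\,\partial_t\phi|\lesssim1$ almost everywhere. This is the second bound.

\subsection{Concentration}

By (A), the covariance matrix of the entries of $Y$ has absolute row sums $O(N^{-1})$, and hence norm $O(N^{-1})$. For a function $F$ that is $L$-Lipschitz in $\norm\cdot_{\HS}$, the Gaussian Poincar\'e and concentration inequalities therefore read
\begin{equation}\label{eq:conc}
\Var F(Y)\lesssim N^{-1}\bE\norm{\nabla F(Y)}_{\HS}^2,\qquad \bP\big[|F(Y)-\bE F(Y)|>r\big]\le4\re^{-cNr^2/L^2}.
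\end{equation}
Apply this to $x^*Yy$, with $x,y$ in a $\frac14$-net of the unit sphere of size $\re^{CN}$. It follows that $\norm Y$ has bounded moments and that $\norm Y\le C$ w.o.p. Also, $\lambda_1(Y)$ concentrates around $\bar\lambda:=\bE\lambda_1(Y)=O(1)$.

Define $S(B)=\bE[YBY]$. For unit vectors we have $|x^*S(uv^*)y|=|\bE[(x^*Yu)(v^*Yy)]|\lesssim N^{-1}$. The singular value decomposition and the cyclicity of the trace give
\begin{equation}\label{eq:S}
\norm{S(B)}\lesssim\tr{|B|}\le\norm B_2,\qquad \tr{AS(B)}=\tr{S(A)B}.
\end{equation}

\begin{lemma}\label{lem:avg}
Let $\theta:\bR\to\bC$ be $L$-Lipschitz, let $G=\theta(Y)$, and let $B$ be deterministic. For large $N$ we have $\norm{S((G-\bE G)B)}\le L\norm BN^{-1/4}$ with probability at least $1-\re^{-N}$.
\end{lemma}
\begin{proof}
The map $Y\mapsto\theta(Y)$ is $L$-Lipschitz in $\norm\cdot_{\HS}$, and $\norm{S(yx^*)}_{\HS}\lesssim N^{-1/2}$ for unit vectors $x,y$. So $x^*S(GB)y=\Tr[GBS(yx^*)]$ has Lipschitz constant $O(L\norm BN^{-1/2})$. By \eqref{eq:conc}, it deviates from its mean by $\frac12L\norm BN^{-1/4}$ with probability at most $4\re^{-cN^{3/2}}$. Take a union bound over the net.
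\end{proof}

\subsection{The Loop Equations}

We use two kinds of spectral parameter. If $z=O(1)$ and $\Im z\ge1$, let $G=(Y-z)^{-1}$. If $z=\bar\lambda-\delta$ with $\delta\in(0,1)$ fixed, let
\begin{equation}\label{eq:G}
G=\theta(Y),\qquad\theta(x)=1/\max(x-z,\delta/2).
\end{equation}
In this case $0<G\le2/\delta$, and $G=(Y-z)^{-1}$ outside an event of probability $4\re^{-c\delta^2N}$.

Write $Y=\sum_aZ_aA_a$ with independent standard Gaussians $Z_a$, so that $S(B)=\sum_aA_aBA_a$. The resolvent satisfies $G^{p-1}=(Y-z)G^p$ and $\partial_{Z_a}G^p=-\sum_{q=1}^pG^qA_aG^{p+1-q}$. Integration by parts gives, in operator norm and for $1\le p\le\log N$,
\begin{equation}\label{eq:loop}
\bE G^{p-1}=-z\,\bE G^p-\sum_{q=1}^p\bE\big[S(G^q)G^{p+1-q}\big]+O(\re^{-\sqrt N}).
\end{equation}
The error comes from the exceptional event, on which $G^p$ and its derivatives are bounded by a power of $N$. Put $M=\bE G$. The case $p=1$ and Lemma \ref{lem:avg} give the self-consistent equation
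\begin{equation}\label{eq:sce}
(-z-S(M))M=I+O(N^{-1/4}).
\end{equation}
For real $z$, the constants in these two error terms depend on $\delta$.

\subsection{The Limiting Equation}

Fix $\alpha\in(0,\frac14]$ with $d(1-\alpha)-\alpha>2$. Interpolating between \eqref{eq:phi} and the Lipschitz bound, we get
\begin{equation}\label{eq:holder}
\norm{\phi(\cdot,\cdot,p,q)}_{C^\alpha}\lesssim\rho(p,q)^{1-\alpha},\qquad\sum_{p,q}(1+|p|+|q|)^\alpha\rho(p,q)^{1-\alpha}<\infty.
\end{equation}
Let $\cK$ be the Banach algebra of functions $a(s,u)=\sum_p\hat a(s,p)\re^{2\pi\ri pu}$ on $\bT^2$ with
\[
\norm a_\cK=\sum_p(1+|p|)^\alpha\norm{\hat a(\cdot,p)}_{C^\alpha}<\infty.
\]
A character of $\cK$ is a point evaluation on $C^\alpha(\bT)$. It has modulus one on $\re^{2\pi\ri u}$, because the weights grow polynomially. So all characters are point evaluations, and Wiener's lemma holds: a nowhere vanishing element of $\cK$ is invertible in $\cK$.

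Define an operator $\Psi$ on $\cK$, bounded by \eqref{eq:holder}, and an $N\times N$ discretization $D$ by
\[
\widehat{\Psi a}(s,p)=\sum_q\int_\bT\phi(s,t,p,q)\hat a(t,q)\,\dd t,\qquad D(a)_{ij}=\hat a(i/N,j-i).
\]
Note that $\norm{D(a)}\le\sum_p\norm{\hat a(\cdot,p)}_\infty\le\norm a_\cK$ and $\tr{D(a)}=\iint a+O(N^{-\alpha}\norm a_\cK)$.

\begin{lemma}\label{lem:D}
Let $a,a'\in\cK$.
\begin{enumerate}
\item $\norm{D(a)D(a')-D(aa')}_2\lesssim N^{-\alpha}\norm a_\cK\norm{a'}_\cK$.
\item For every matrix $B$ there is $b\in\cK$ with $\norm b_\cK\lesssim\norm B$ and $\norm{S(B)-D(b)}\lesssim N^{-\alpha}\norm B$. Moreover, $\norm{S(D(a))-D(\Psi a)}\lesssim N^{-\alpha}\norm a_\cK$.
\item Suppose $P_N$ is real symmetric and $\norm{P_N-D(a)}\to0$ along a subsequence. Then $a$ is real, and $\lambda_1(P_N)\to\min a$ along that subsequence.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By bilinearity, assume that $a$ and $a'$ have single Fourier modes $p$ and $q$, with coefficients of $C^\alpha$ norm one. We need the bound $O(((|p|+|q|)/N)^\alpha)$, which is trivial if $|p|+|q|\ge N/2$. Otherwise the difference lives on one diagonal. Its entries are $O((|p|/N)^\alpha)$, apart from at most $|p|$ boundary entries of size $O(1)$. The bound follows.

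2. Put $\hat b(s,p)=N^{-1}\sum_{j,l}\phi(s,j/N,p,l-j)B_{jl}$. Then $\norm b_\cK\lesssim\norm B$ by \eqref{eq:holder}. Since $S(B)_{ik}=N^{-1}\sum_{j,l}\xi_{ijkl}B_{jl}$, the bounds (A), (B) and \eqref{eq:phi} give
\[
|(S(B)-D(b))_{ik}|\lesssim\frac{\norm B}N\sum_{j,l}N^{-\alpha}\rho_{ijkl}^{1-\alpha}+\frac1N\sum_{j,l}\rho_{ijlk}|B_{jl}|.
\]
As a matrix in $(i,k)$, the first term has row and column sums $O(N^{-\alpha}\norm B)$. By Young's inequality, the second has Hilbert--Schmidt norm $\lesssim N^{-1}\norm B_{\HS}\le N^{-1/2}\norm B$. This proves the first claim.

If $B=D(a)$, then $\hat b(s,p)$ is a Riemann sum for $\widehat{\Psi a}(s,p)$. Allowing for missing boundary terms, the error in the $q$-th summand is $\lesssim((1+|q|)/N)^\alpha\rho(p,q)^{1-\alpha}\norm a_\cK$. Now sum over $p$ and $q$.

3. Call a set of $n=\lfloor\sqrt N\rfloor$ consecutive indices a window. If $v$ is supported in a window within distance $n$ of $sN$, then, uniformly,
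\[
v^*D(a)v=\int_\bT a(s,u)\Big|\sum_jv_j\re^{-2\pi\ri ju}\Big|^2\dd u+o(1)|v|^2.
\]
For $v_j=n^{-1/2}\re^{2\pi\ri ju_0}$ on the window, this tends to $a(s,u_0)$ by Fej\'er's theorem. So $a$ is real and $\limsup\lambda_1(P_N)\le\min a$.

Conversely, let $v$ be any unit vector, and let $v_W$ be its restrictions to all windows $W$ that meet the index set. Then $n^{-1}\sum_W|v_W|^2=1$, and
\[
\frac1n\sum_Wv_W^*D(a)v_W=\sum_{i,j}\Big(1-\frac{|j-i|}n\Big)_+\bar v_iD(a)_{ij}v_j=v^*P_Nv+o(1).
\]
The left side has real part at least $\min a-o(1)$.
\end{proof}

The limit of \eqref{eq:sce} is the scalar equation $1/g=-z-\Psi g$. We need one a priori bound for it.

\begin{lemma}\label{lem:bounded}
Let $z\in\bR$. Suppose that $g\in\cK$ is positive, $1/g=-z-\Psi g$, and $\iint g^2\le2/\tau$. Then $\max g\lesssim1$.
\end{lemma}
\begin{proof}
Let $\psi=1/g$. We show that $\psi$ is too regular to come near zero while $\iint\psi^{-2}$ stays bounded.

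\emph{Regularity in $u$.} Put $\beta_q=\int|\hat g(t,q)|\,\dd t\lesssim1$ and $\Lambda=\sum_q\beta_q<\infty$. By the equation and \eqref{eq:phi}, $|\hat\psi(s,p)|\lesssim\Lambda|p|^{-d}$ for $p\ne0$. As $d>2+\alpha$, the second difference $\Delta_h\psi=\psi(s,u+h)+\psi(s,u-h)-2\psi(s,u)$ satisfies
\begin{equation}\label{eq:second}
|\Delta_h\psi|\lesssim\Lambda|h|^{1+\alpha}.
\end{equation}
Convexity of $1/x$ gives $\Delta_hg\ge-g^2\Delta_h\psi$. Since $\Delta_hg$ has integral zero, $\iint|\Delta_hg|\lesssim\Lambda|h|^{1+\alpha}$. For $h=1/(2q)$, the $q$-th Fourier coefficient of $\Delta_hg$ is $-4\hat g(\cdot,q)$. Hence $\beta_q\lesssim\min(1,\Lambda|q|^{-1-\alpha})$. Summing over $q$ gives $\Lambda\lesssim1+\Lambda^{1/(1+\alpha)}$, so $\Lambda\lesssim1$.

\emph{Regularity in $s$.} Let $\omega(r)$ be the supremum of $|\psi(s,u)-\psi(s',u)|$ over all $u$ and $|s-s'|\le r$. It satisfies $\omega(xr)\le(1+x)\omega(r)$ for $x\geq0$. By Cauchy--Schwarz,
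\[
\int|\hat g(t+h,q)-\hat g(t,q)|\,\dd t\le\omega(|h|)\iint g(t+h,u)g(t,u)\,\dd t\,\dd u\lesssim\omega(|h|).
\]
Consider $J_{pq}(s)=\int\phi(s,t,p,q)\hat g(t,q)\,\dd t$. Since $\phi$ is Lipschitz, $|J_{pq}(s+r)-J_{pq}(s)|\lesssim r\beta_q$. For $p\ne0$ we may instead substitute $t\to t+rq/p$ in $J_{pq}(s+r)$ and use \eqref{eq:phi}. This gives
\[
|J_{pq}(s+r)-J_{pq}(s)|\lesssim\min\big(r/|p|,|p|^{-d}\big)\beta_q+\rho(p,q)\big(1+|q/p|\big)\omega(r).
\]
Sum over $p$ and $q$, using the first bound for $|p|\le R$ and the second for $|p|>R$. For $r\le\frac12$ and $R\ge1$ we obtain
\[
\omega(r)\lesssim Rr+r\log(1/r)+R^{2-d}\omega(r).
\]
Taking $R$ to be a large constant yields $\omega(r)\lesssim r\log(1/r)$.

\emph{Conclusion.} Let $\kappa=\psi(s_0,u_0)=\min\psi$. We may assume $\kappa\le\frac1{10}$. At a minimum, \eqref{eq:second} implies $\psi(s_0,u_0+h)\le\kappa+C|h|^{1+\alpha}$. So $\psi\lesssim\kappa$ on a rectangle with sides $\kappa/\log(1/\kappa)$ and $\kappa^{1/(1+\alpha)}$. Thus $2/\tau\ge\iint g^2\gtrsim\kappa^{-\alpha/(1+\alpha)}/\log(1/\kappa)$, which forces $\kappa\gtrsim1$.
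\end{proof}

\section{The Global Law and the Bottom Eigenvalue}

\subsection{Global Law}

\begin{proposition}\label{prop:global}
The expected spectral measure of $Y$ converges weakly to a compactly supported probability measure $\nu$ that depends only on $\phi$. There is a universal disc $U\subset\{\Im z\ge1\}$ such that $\sup_U|m_Y-m_\nu|\lesssim N^{-\alpha}$ w.o.p.
\end{proposition}
\begin{proof}
Let $U=\{|z-2\ri R|\le R\}$ with $R$ a large constant. For $z\in U$, the map $a\mapsto-(1+a\Psi a)/z$ is a contraction of the unit ball of $\cK$. Let $g$ be its fixed point.

By \eqref{eq:S}, the map $B\mapsto-(I+S(B)B)/z$ is $\frac12$-Lipschitz in $\norm\cdot_2$ on $\{\norm B\le1\}$. Both $M$ and $D(g)$ lie in this set. By \eqref{eq:sce} and Lemma \ref{lem:D}, both are fixed up to an error $O(N^{-\alpha})$ in $\norm\cdot_2$. Hence $\norm{M-D(g)}_2\lesssim N^{-\alpha}$, and $\bE m_Y(z)=\iint g+O(N^{-\alpha})$.

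Since $\norm Y\le C$ w.o.p., the expected spectral measures converge to a measure $\nu$ on $[-C,C]$ with $m_\nu=\iint g$ on $U$. Finally, $m_Y(z)$ is $1$-Lipschitz in $Y$ and in $z\in U$. Apply \eqref{eq:conc} on a grid in $U$ of mesh $N^{-1}$.
\end{proof}

\subsection{Mass Near the Bottom Eigenvalue}

The next estimate is all that we need to know about the edge of $Y$.

\begin{proposition}\label{prop:edge}
There is a universal $\delta\in(0,1)$ such that, for $z=\bar\lambda-\delta$ and $G$ as in \eqref{eq:G}, we have $\bE\tr{G^2}>2/\tau$ for all large $N$.
\end{proposition}
\begin{proof}
Put $a_p=\bE\tr{G^p}$. Fix $\delta\in(0,1)$, and suppose that $a_2\le2/\tau$ along a subsequence. We show that $\delta\gtrsim1$. The terms $o(1)$ below may depend on $\delta$, but the constants in $\lesssim$ do not. Since $\norm Y\le C$ w.o.p., we have $c\le M\le2/\delta$ and $a_p\ge c^p$.

\emph{Step 1: $\norm M\lesssim1$ along a further subsequence.} By \eqref{eq:sce} and Lemma \ref{lem:D}(2),
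\begin{equation}\label{eq:Minv}
M^{-1}=-z-S(M)+o(1)=D(\psi_N)+o(1)
\end{equation}
for a bounded sequence $\psi_N$ in $\cK$. By Arzel\`a--Ascoli, we may assume that $z\to z_0$ and that $\psi_N$ converges to some $\psi\in\cK$ in the norm $\sum_p\norm{\hat\psi(\cdot,p)}_\infty$. Then $M^{-1}=D(\psi)+o(1)$. Lemma \ref{lem:D}(3) shows that $\psi$ is real and that
\[
\min\psi=\lim\norm M^{-1}\ge\delta/2.
\]
So $g=1/\psi$ belongs to $\cK$, and Lemma \ref{lem:D}(1) gives $\norm{M-D(g)}_2\le\norm M\norm{I-M^{-1}D(g)}_2\to0$. Consequently $\iint g^2=\lim\tr{M^2}\le2/\tau$, by Jensen's inequality. Also $S(M)=D(\Psi g)+o(1)$, so \eqref{eq:Minv} gives $\psi=-z_0-\Psi g$. By Lemma \ref{lem:bounded}, $\lim\norm M=\max g\lesssim1$.

\emph{Step 2: a recursion for $a_p$.} Let $Q=\bE G^2$ and $B=(I+S(Q))M$. By \eqref{eq:S} we have $\norm{S(Q)}\lesssim a_2$, so $\norm B\lesssim1$. By Lemma \ref{lem:avg}, the case $p=2$ of \eqref{eq:loop} reads $M=M^{-1}Q-S(Q)M+o(1)$. In other words, $MB=Q+o(1)$.

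Let $3\le p\le\log N$. Multiply \eqref{eq:loop} by $B$, take the trace, and collect the terms that contain $G^p$. By \eqref{eq:S}, the result is
\[
\bE\tr{AG^p}=\bE\tr{BG^{p-1}}+\sum_{q=2}^{p-1}\bE\tr{BS(G^q)G^{p+1-q}}+O(\re^{-\sqrt N}),
\]
where $A=B(-z-S(G))-S(GB)$. The matrix $B$ was chosen to make $A$ close to the identity. Indeed, by Lemma \ref{lem:avg}, outside an event of probability $2\re^{-N}$,
\[
A=BM^{-1}-S(MB)+o(1)=I+S(Q)-S(Q)+o(1)=I+o(1).
\]
Since $G>0$, the left side is $(1+o(1))a_p$, uniformly in $p$. The exponentially small errors are negligible because $a_p\ge c^p$. Using $\norm{S(G^q)}\lesssim\tr{G^q}$ on the right, we find
\[
a_p\lesssim a_{p-1}+\sum_{q=2}^{p-1}\bE\big[\tr{G^q}\tr{G^{p+1-q}}\big].
\]
From $|\theta'|\le\theta^2$ we get $\norm{\nabla\tr{G^q}}_{\HS}\le q\tr{G^{q+1}}\le(2q/\delta)\tr{G^q}$. The Poincar\'e inequality in \eqref{eq:conc} then gives $\bE[\tr{G^q}^2]\le2a_q^2$ for $q\le\log N$. By Cauchy--Schwarz and $a_2\gtrsim1$,
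\[
a_p\le C\sum_{q=2}^{p-1}a_qa_{p+1-q}.
\]
Comparison with the recursion for the Catalan numbers yields $a_p\le(4C)^{p-2}(2/\tau)^{p-1}$.

On the other hand, $\lambda_1(Y)\le\bar\lambda+\delta$ with probability at least $\frac12$, so $a_p\ge(2\delta)^{-p}/(2N)$. Taking $p$-th roots with $p=\lfloor\log N\rfloor$ gives $\delta\gtrsim1$.
\end{proof}

\section{Universality}

For a real symmetric matrix $V$, the function $m_V'$ increases from $0$ to $\infty$ on $(-\infty,\lambda_1(V))$. Let $w_V$ be the point of this interval where $\tau m_V'=1$, and put
\[
E_V=w_V-\tau m_V(w_V),\qquad\gamma_V=\big(\tfrac12\tau^3m_V''(w_V)\big)^{-1/3}.
\]

\begin{theorem}\label{thm:dbm}
Let $V$ be deterministic. Suppose that $\norm V\le C_0$, $C_0^{-1}\le\tau\le C_0$ and $w_V\le\lambda_1(V)-C_0^{-1}$. Then $V+\sqrt\tau X$ can be coupled with a GOE matrix so that w.o.p., uniformly in $V$,
\[
\max_{i\le N^{1/4}}\Big|\gamma_VN^{2/3}\big(\lambda_i(V+\sqrt\tau X)-E_V\big)-N^{2/3}(\hat\lambda_i+2)\Big|\le N^{-1/30}.
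\]
\end{theorem}

The proof occupies the next two subsections, in which constants depend on $C_0$. Since $w_V\ge\lambda_1(V)-\sqrt\tau$, the number $\gamma_V$ is of order one. Multiplying the whole matrix by $\gamma_V$, we may assume $\gamma_V=1$. The GOE is the case $V=0$, $\tau=1$, where $E_V=-2$ and $\gamma_V=1$.

We use the following classical facts.
\begin{itemize}
\item \emph{Dyson's equation} \cite[Section 4.3.1]{AGZ}. The system
\begin{equation}\label{eq:dbm}
\dd x_i=\sqrt{2/N}\,\dd B_i+\frac1N\sum_{j\ne i}\frac{\dd t}{x_i-x_j}
\end{equation}
has a unique strong solution with $x_1<\dots<x_N$ for $t>0$. Started from the spectrum of $V$, it has the law of the eigenvalue process of $V+X(t)$. Here $X(t)$ is the symmetric matrix Brownian motion for which $X(1)$ is a GOE matrix.
\item \emph{Free convolution} \cite{Bi}. For $t>0$ there is a probability measure $\mu_t$, supported in $\{|x|\le\norm V+2\sqrt t\}$, whose Stieltjes transform $m_t$ has the following properties. We have $|m_t|\le t^{-1/2}$. For $z\in\bC^+$, the point $w=z+tm_t(z)$ is the only solution in $\bC^+$ of $w-tm_V(w)=z$.
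\item \emph{Slepian's inequality} \cite[Corollary 3.12]{LT}. Let $P_u,Q_u$ be continuous centered Gaussian processes on a compact set, with equal variances and $\bE P_uP_v\ge\bE Q_uQ_v$. For every continuous deterministic $h$, the variable $\max_u(P_u+h(u))$ is stochastically dominated by $\max_u(Q_u+h(u))$.
\end{itemize}

\subsection{Rigidity}

Let $|t-\tau|\le c$, and define $w_t,E_t,\gamma_t$ as above with $t$ in place of $\tau$. By the implicit function theorem, $w_t$ is Lipschitz in $t$ and stays at a distance of order one from the spectrum of $V$. Moreover, $\gamma_t=1+O(|t-\tau|)$ and $\dot E_t=-m_V(w_t)$.

The map $w\mapsto w-tm_V(w)$ has positive derivative on $(-\infty,w_t)$, and sends this interval onto $(-\infty,E_t)$. So $m_t$ is real on $(-\infty,E_t)$, and $\mu_t$ has no mass there. Near $w_t$ the map equals $E_t-t^{-2}\gamma_t^{-3}(w-w_t)^2+O(|w-w_t|^3)$. Its inverse at $E_t+\zeta$ is a real power series in $\ri\sqrt\zeta$, and the branch with positive linear coefficient is the one in $\bC^+$. Therefore, for small $\zeta\in\bC^+$ and small $x\ge0$,
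\begin{equation}\label{eq:sqrt}
m_t(E_t+\zeta)=-\dot E_t+\ri\gamma_t^{3/2}\sqrt\zeta+O(|\zeta|),\qquad\mu_t(-\infty,E_t+x]=\frac2{3\pi}(\gamma_tx)^{3/2}+O(x^2).
\end{equation}

\begin{lemma}\label{lem:rigid}
Fix a small $\eps>0$. For each $t$ with $|t-\tau|\le c$, w.o.p.,
\[
x_1(t)\ge E_t-N^{\eps-2/3},\qquad\sup_x\big|\#\{i:x_i(t)\le x\}-N\mu_t(-\infty,x]\big|\le N^\eps.
\]
\end{lemma}
\begin{proof}
\emph{The smallest eigenvalue.} Let $Z_0\in\bR$ and $Z\in\bR^N$ be standard Gaussians, independent of $X$. On the unit sphere put
\[
P_u=-\sqrt t\,u^\top Xu+\sqrt{2t/N}\,Z_0,\qquad Q_u=2\sqrt{t/N}\,Z^\top u.
\]
With $q=u^\top v$, the covariances are $\frac{2t}N(1+q^2)\ge\frac{4t}Nq$, with equality at $u=v$. By Slepian's inequality, $-\lambda_1(V+\sqrt tX)+\sqrt{2t/N}Z_0$ is stochastically dominated by
\[
\max_u\,(Q_u-u^\top Vu)\le-w_t+\frac tNZ^\top(V-w_t)^{-1}Z,
\]
where we completed the square. Taking exponential moments with $\sigma=N^{2/3}$ gives
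\begin{align*}
\log\bE\re^{-\sigma x_1(t)}+\frac{\sigma^2t}N&\le-\sigma w_t-\frac12\Tr\log\Big(I-\frac{2\sigma t}N(V-w_t)^{-1}\Big)\\
&=-\sigma E_t+\frac{\sigma^2t^2m_V'(w_t)}N+O\Big(\frac{\sigma^3}{N^2}\Big).
\end{align*}
The quadratic terms cancel, because $tm_V'(w_t)=1$. So $\bE\re^{\sigma(E_t-x_1(t))}\lesssim1$, which gives the first claim.

\emph{The Stieltjes transform.} Let $\tilde m_s(z)=N^{-1}\sum_i(x_i(s)-z)^{-1}$. We show that w.o.p.
\begin{equation}\label{eq:ll}
|\tilde m_t(z)-m_t(z)|\lesssim\frac{N^{2\eps}}{N\Im z}\qquad\text{if}\quad\Im z\,\Im m_t(z)\ge N^{2\eps-1}.
\end{equation}
Fix such a $z$. For $0\le s\le t$ put $z_s=z+(t-s)m_t(z)$, $\eta_s=\Im z_s$ and $b=\Im m_t(z)$. Then $\dot\eta_s=-b$ and $\eta_0/\eta_t\le1+Ntb^2\le1+N$. The difference $\Delta_s=\tilde m_s(z_s)-m_t(z)$ vanishes at $s=0$. By It\^o's formula, $\dd\Delta_s=\tilde m_s'(z_s)\Delta_s\,\dd s+\dd R_s$, where $R_0=0$ and
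\[
\dd R_s=\frac1{N^2}\sum_i\frac{\dd s}{(x_i-z_s)^3}-\frac{\sqrt2}{N^{3/2}}\sum_i\frac{\dd B_i}{(x_i-z_s)^2}.
\]
Let $T$ be the first time at which $|\Delta_s|=b/\log N$, or $T=t$ if there is none. For $s\le T$,
\[
|\tilde m_s'(z_s)|\le\frac1N\sum_i|x_i-z_s|^{-2}=\frac{\Im\tilde m_s(z_s)}{\eta_s}\le\Big(1+\frac1{\log N}\Big)\frac b{\eta_s}.
\]
So up to time $s\wedge T$, the drift of $R$ is $\lesssim\int_0^sb/(N\eta_r^2)\,\dd r\le(N\eta_s)^{-1}$. Its quadratic variation is $\lesssim\int_0^sb/(N^2\eta_r^3)\,\dd r\le(N\eta_s)^{-2}$. Apply the exponential martingale inequality once for each dyadic range of $\eta_s$. This gives, w.o.p., $|R_s|\le N^\eps/(N\eta_s)$ for all $s\le T$.

The Gronwall factor between times $r$ and $s$ is at most $(\eta_r/\eta_s)^{1+1/\log N}\lesssim\eta_r/\eta_s$. Hence, for $s\le T$,
\[
|\Delta_s|\lesssim\frac{N^\eps}{N\eta_s}+\int_0^s\frac{N^\eps}{N\eta_r}\,\frac b{\eta_r}\,\frac{\eta_r}{\eta_s}\,\dd r\lesssim\frac{N^\eps\log N}{N\eta_s}.
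\]
The right side is $o(b/\log N)$, so $T=t$. This proves \eqref{eq:ll}. A union bound over a polynomially fine grid makes it simultaneous for all admissible $z$ with $|z|\le2N$.

\emph{The counting function.} W.o.p.\ the empirical measure and $\mu_t$ are supported in a fixed bounded interval. For $x$ in this interval, $\eta\Im m_t(x+\ri\eta)$ increases continuously from $0$ to $1$ with $\eta$. Choose $\eta$ so that it equals $N^{2\eps-1}$. For real $a$, evaluating the integral as a difference of arctangents gives
\[
\frac\pi2\sgn a=\int_\eta^N\frac{a\,\dd y}{a^2+y^2}+\frac{\eta a}{a^2+\eta^2}+O\Big(\frac{\eta^2}{a^2+\eta^2}+\frac{|a|}N\Big),
\]
where we may take $\sgn0=-1$. Put $a=x'-x$ and integrate in $x'$ against either measure. If $m$ is its Stieltjes transform, the right side becomes
\[
\int_\eta^N\Re m(x+\ri y)\,\dd y+\eta\Re m(x+\ri\eta)+O\big(\eta\Im m(x+\ri\eta)+N^{-1}\big).
\]
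By \eqref{eq:ll}, the two distribution functions differ at $x$ by $O(N^{2\eps-1}\log N)$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{A Maximum Principle}

\begin{proof}[Proof of Theorem \ref{thm:dbm}]
From now on $\eta=N^{1/12}$. For $r\in[-\eta,0]$ put $t=\tau+N^{-1/3}r$, and pass to edge units:
\[
\mathsf x_i(r)=N^{2/3}(x_i(t)-E_t),\qquad \mathsf b(r)=N^{1/3}\dot E_t.
\]
With rescaled Brownian motions, \eqref{eq:dbm} becomes
\begin{equation}\label{eq:edgedbm}
\dd\mathsf x_i=\sqrt2\,\dd B_i-\Big(\sum_{j\ne i}\frac1{\mathsf x_j-\mathsf x_i}+\mathsf b\Big)\dd r.
\end{equation}
On this time interval $\gamma_t=1+O(\eta^{-3})$. By Lemma \ref{lem:rigid} and \eqref{eq:sqrt}, we have $\mathsf x_1\ge-N^{\eps/2}$. The number of $\mathsf x_j\le x$ is $\frac2{3\pi}x^{3/2}+O(N^{\eps/2})$ for $0\le x\le3\eta^2$, and it is $O(x^{3/2}+N^{\eps/2})$ for all $x\ge0$. Therefore
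\begin{equation}\label{eq:R1}
\mathsf x_j=(3\pi j/2)^{2/3}+O(N^\eps j^{-1/3})\quad(j\le\eta^3),\qquad\mathsf x_j\gtrsim j^{2/3}\quad(j>\eta^3).
\end{equation}
Integrating by parts, the lemma also gives $|\tilde m_t(z)-m_t(z)|\lesssim N^\eps/(N\Im z)$ on all of $\bC^+$. Together with \eqref{eq:sqrt}, this yields
\begin{equation}\label{eq:R2}
\sum_j\frac1{\mathsf x_j-x-\ri\eta}+\mathsf b=\ri\sqrt{x+\ri\eta}+O(N^\eps/\eta)\qquad(|x|\le3\eta).
\end{equation}
W.o.p., \eqref{eq:R1} and \eqref{eq:R2} hold for all $r$ at once. To see this, take a grid of times $t$ of mesh $N^{-10}$. By Weyl's inequality, w.o.p.\ no $x_i$ moves by more than $N^{-3}$ between grid points, while $E_t$ and $\dot E_t$ are Lipschitz.

Let $\mathsf y_i(r)$ be the corresponding process for $V=0$, $\tau=1$, driven on $[-\eta,0]$ by the same Brownian motions. It satisfies \eqref{eq:edgedbm}--\eqref{eq:R2} with its own $\mathsf b$, and $\mathsf y_i(0)=N^{2/3}(\hat\lambda_i+2)$. We work on the event where the estimates hold for both processes.

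Split the interaction as
\[
\frac1a=\Re\frac1{a-\ri\eta}+\chi(a),\qquad\chi(a)=\frac{\eta^2}{a(a^2+\eta^2)}.
\]
The function $\chi$ is decreasing on each half-line. If $|\mathsf x_i|\le3\eta$, then by \eqref{eq:R2} the drift of $\mathsf x_i$ is
\begin{equation}\label{eq:drift}
\Im\sqrt{\mathsf x_i+\ri\eta}-\sum_{j\ne i}\chi(\mathsf x_j-\mathsf x_i)+O(N^\eps/\eta),
\end{equation}
and likewise for $\mathsf y_i$.

The noise cancels in $\mathsf x_j-\mathsf y_j$, so $v(r)=\max_{j\le\eta^3}(\mathsf x_j-\mathsf y_j)$ is Lipschitz in $r$. Suppose that at some time $v\ge v_0:=N^{2\eps}\eta^{-1/2}$, and let $i$ attain the maximum. By \eqref{eq:R1} we have $i\le\eta^{3/2}$, and hence $|\mathsf x_i|,|\mathsf y_i|\le3\eta$. We compare the two drifts \eqref{eq:drift} term by term.
\begin{itemize}
\item For $|x|\le3\eta$ we have $\partial_x\Im\sqrt{x+\ri\eta}\le-c\eta^{-1/2}$. So the first terms contribute at most $-c\eta^{-1/2}v$.
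\item For $j\le\eta^3$, $j\neq i$, maximality gives $\mathsf x_j-\mathsf x_i\le\mathsf y_j-\mathsf y_i$. The two sides have the same sign, so $\chi(\mathsf x_j-\mathsf x_i)\ge\chi(\mathsf y_j-\mathsf y_i)$. These terms contribute at most $0$.
\item For $j>\eta^3$ we have $\chi(\mathsf x_j-\mathsf x_i)\ge0$, and $\chi(\mathsf y_j-\mathsf y_i)\lesssim\eta^2j^{-2}$ by \eqref{eq:R1}. These terms contribute at most $C/\eta$.
\end{itemize}
So, at almost every time at which $v\ge v_0$,
\[
\dot v\le-c\eta^{-1/2}v+CN^\eps/\eta\le-\tfrac c2\eta^{-1/2}v.
\]
Since $v(-\eta)\lesssim N^\eps$, it follows that $v(0)\le\max(v_0,CN^\eps\re^{-c\sqrt\eta/2})=v_0$. The same argument applies with $\mathsf x$ and $\mathsf y$ exchanged. For $\eps=1/240$ we have $v_0=N^{-1/30}$.
\end{proof}

\subsection{The Scaling Factor}

We return to the random matrix $Y$. Let $\delta$ be as in Proposition \ref{prop:edge}.

\begin{lemma}\label{lem:gamma}
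There are universal $\gamma,c>0$ such that, w.o.p., $\norm Y\le C$, $w_Y\le\lambda_1(Y)-\delta/2$ and $|\gamma_Y-\gamma|\lesssim N^{-c}$.
\end{lemma}
\begin{proof}
By \eqref{eq:conc} and Proposition \ref{prop:edge}, w.o.p.\ the spectrum of $Y$ lies in $\mathcal J=[\bar\lambda-\delta/4,C]$ and $\tau m_Y'(\bar\lambda-\delta)\ge3/2$. The weak convergence in Proposition \ref{prop:global} and the concentration of $\lambda_1(Y)$ give $\bar\lambda\le\min\supp\nu+o(1)$. So $\supp\nu\subset\mathcal J$ for large $N$.

The function $m_Y-m_\nu$ is holomorphic and bounded by $8/\delta$ at distance more than $\delta/4$ from $\mathcal J$. W.o.p.\ it is $O(N^{-\alpha})$ on $U$. Apply Hadamard's three circles theorem along a chain of boundedly many discs. It shows that $m_Y-m_\nu=O(N^{-c})$ on the $\delta/4$-neighborhood of $\mathcal I=[\bar\lambda-\delta-\sqrt\tau,\bar\lambda-\delta]$. By Cauchy's estimates, its first two derivatives are $O(N^{-c})$ on $\mathcal I$.

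Both $\tau m_Y'$ and $\tau m_\nu'$ are less than $1$ at the left end of $\mathcal I$ and greater than $1$ at the right end. Their derivatives on $\mathcal I$ are positive and of order one. So they equal $1$ at points $w_Y,w_\nu\in\mathcal I$ with $|w_Y-w_\nu|\lesssim N^{-c}$. The point $w_\nu$ is the only solution of $\tau m_\nu'=1$ to the left of $\supp\nu$, so it does not depend on $N$. The lemma follows with
\[
\gamma=\big(\tfrac12\tau^3m_\nu''(w_\nu)\big)^{-1/3}.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition on a value of $Y$ in the event of Lemma \ref{lem:gamma}, and apply Theorem \ref{thm:dbm} with $V=Y$. Let $\eps>0$. By \eqref{eq:R1}, w.o.p.\ $N^{2/3}(\hat\lambda_i-\hat\lambda_1)=O(N^\eps)$ for $i\le k$. Replacing $\gamma_Y$ by $\gamma$, we obtain under the coupling, w.o.p.\ and with a universal $c>0$,
\[
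\gamma N^{2/3}(\lambda_i-\lambda_1)=N^{2/3}(\hat\lambda_i-\hat\lambda_1)+O(N^{\eps-c}),\qquad 2\le i\le k.
\]
If $\eps$ is small enough in terms of the growth of $\nabla f$, the two values of $f$ then differ by $O(N^{-c/2})$. The exceptional events, for $Y$ and for the coupling, contribute $O(N^{-1})$ to the expectations. This follows from Cauchy--Schwarz, since $\norm Y$ and $\norm X$ have bounded moments. Averaging over $Y$ and decreasing $c$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AC} A. Adhikari and Z. Che, The edge universality of correlated matrices, arXiv:1712.04889.
\bibitem{AH} A. Aggarwal and J. Huang, Edge rigidity of Dyson Brownian motion with general initial data, arXiv:2308.04236.
\bibitem{AEK1} O. Ajanki, L. Erd\H{o}s and T. Kr\"uger, Quadratic vector equations on complex upper half-plane, arXiv:1506.05095.
\bibitem{AEK2} O. Ajanki, L. Erd\H{o}s and T. Kr\"uger, Stability of the matrix Dyson equation and random matrices with correlations, arXiv:1604.08188.
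\bibitem{AEKS} J. Alt, L. Erd\H{o}s, T. Kr\"uger and D. Schr\"oder, Correlated random matrices: band rigidity and edge universality, arXiv:1804.07744.
\bibitem{AGZ} G. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.
\bibitem{BBH} A. Bandeira, M. Boedihardjo and R. van Handel, Matrix concentration inequalities and free probability, \emph{Invent. Math.} 234 (2023).
\bibitem{Bi} P. Biane, On the free convolution with a semi-circular distribution, \emph{Indiana Univ. Math. J.} 46 (1997).
\bibitem{Bo} P. Bourgade, Extreme gaps between eigenvalues of Wigner matrices, \emph{J. Eur. Math. Soc.} 24 (2022).
\bibitem{BEYY} P. Bourgade, L. Erd\H{o}s, H.-T. Yau and J. Yin, Fixed energy universality for generalized Wigner matrices, \emph{Comm. Pure Appl. Math.} 69 (2016).
\bibitem{BH} P. Bourgade and J. Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.
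\bibitem{BY} P. Bourgade and H.-T. Yau, The eigenvector moment flow and local quantum unique ergodicity, \emph{Comm. Math. Phys.} 350 (2017).
\bibitem{Che} Z. Che, Universality of random matrices with correlated entries, arXiv:1604.05709.
\bibitem{DS} K. Davidson and S. Szarek, Local operator theory, random matrices and Banach spaces, in \emph{Handbook of the Geometry of Banach Spaces}, Vol. I, North-Holland, 2001.
\bibitem{EHR} L. Erd\H{o}s, J. Henheik and V. Riabov, Cusp universality for correlated random matrices, arXiv:2410.06813.
\bibitem{EKS} L. Erd\H{o}s, T. Kr\"uger and D. Schr\"oder, Random matrices with slow correlation decay, arXiv:1705.10661.
\bibitem{HL} J. Huang and B. Landon, Local law and mesoscopic fluctuations of Dyson Brownian motion for general $\beta$ and potential, arXiv:1612.06306.
\bibitem{HZ} J. Huang and L. Zhang, A convergence framework for Airy$_\beta$ line ensemble via pole evolution, arXiv:2411.10586.
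\bibitem{LY} B. Landon and H.-T. Yau, Edge statistics of Dyson Brownian motion, arXiv:1712.03881.
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{LS} J. O. Lee and K. Schnelli, Edge universality for deformed Wigner matrices, arXiv:1407.8015.
\bibitem{Pe} M. Peng, Eigenvalues of deformed random matrices, arXiv:1205.0572.
\bibitem{Pl} \AA. Pleijel, On a theorem by P. Malliavin, \emph{Israel J. Math.} 1 (1963).
\bibitem{So} A. Soshnikov, Universality at the edge of the spectrum in Wigner random matrices, \emph{Comm. Math. Phys.} 207 (1999).
\end{thebibliography}

\end{document}
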